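\documentclass[11pt,letterpaper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{On Maximal Large Complex Structure Domains for K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Clingher and Doran gave an explicit inequality on the periods of an elliptic K3 surface with section under which modular equivalence reduces to equivalence under a Type II parabolic group. We find the weakest condition on their two invariants with this property. We then enlarge the resulting domain to a maximal one, whose image has full measure in the moduli space. Both constructions apply to the Type II cusps of any lattice polarization. For elliptic K3 surfaces we describe the maximal domain by an explicit finite test, and we obtain a fundamental domain with finitely many walls for the modular group of the even unimodular lattice of signature $(2,18)$.
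\end{abstract}

\section{Introduction}

\noindent On an elliptic K3 surface with section, the cohomology classes orthogonal to the fiber and the section form an even unimodular lattice $L$ of signature $(2,18)$. Periods identify the moduli space of these surfaces with a quotient $\Gamma^+\backslash\Omega^+$ of an eighteen-dimensional Hermitian symmetric domain \cite{dolgachev}. Each primitive isotropic sublattice $V\subset L$ of rank two determines a {\bf Type II boundary divisor} of this quotient. The divisor is first attached to $P^+\backslash\Omega^+$, where $P^+$ is the stabilizer of $V$. To carry it over to the moduli space, one needs a neighborhood of the divisor on which $\Gamma^+$ makes no identifications beyond those made by $P^+$. The corresponding open subset of $\Omega^+$ is a {\bf large complex structure domain}.

Such domains exist by the reduction theory of Ash, Mumford, Rapoport and Tai \cite{ash}. An explicit one was found by Clingher and Doran. They attach to a period line and to $V$ a point $\tau$ of the upper half-plane and a positive number $\tu_2$. Writing $\rho(\tau)$ for the largest imaginary part in the ${\rm SL}(2,\Z)$-orbit of $\tau$, they prove \cite[Theorem 4.3]{cd} that
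\begin{equation}\label{cdcond}
\tu_2\ >\ \max\Bigl(\rho(\tau),\ \frac{2}{\sqrt3}\Bigr)
\end{equation}
defines a large complex structure domain. We know of no later enlargement of this region. Our purpose is to determine how far it can be enlarged.

\begin{theorem}\label{intro}
The following hold for elliptic K3 surfaces with section.
\begin{enumerate}
\item The inequality $\tu_2>\max(\rho(\tau),1)$ defines a large complex structure domain $\cV(V)$. It contains every large complex structure domain defined in terms of $\tau$ and $\tu_2$ alone.
\item $\cV(V)$ lies in a large complex structure domain $\cW(V)$ which is contained in no larger one and whose image in the moduli space has full measure. Whether a period line belongs to $\cW(V)$ is decided by an explicit finite list of inequalities.
\item Every period line satisfies $\tu_2\geq\frac29\rho(\tau)$ for some $V$, and the constant $\frac29$ is the best possible.
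\end{enumerate}
\end{theorem}

\noindent The domains $\cV(V)$ and $\cW(V)$ will be constructed for any even lattice of signature $(2,n)$, $n\geq3$. A variant of $\cW(V)$ divides the moduli space among its Type II cusps. This shows that the regions attached to different cusps by the inequality in part 1 are disjoint, and in the elliptic case it gives a fundamental domain for $\Gamma^+$ with finitely many walls. We do not claim that our list of inequalities is irredundant. They are graded by an intersection number between $0$ and $5$. We show that the value $4$ is needed, and we leave open whether $5$ can be omitted.

Let us indicate the origin of the methods. We define $\cW(V)$ by minimizing first the length of an isotropic vector and then the area of an isotropic plane through it. Successive minimization of this kind goes back to Korkine and Zolotarev, and fundamental domains defined by heights go back to Siegel; see Watanabe \cite{watanabe} for general reductive groups. The difficulty in any given case is to find the inequalities. Gottschling \cite{gottschling} did this for ${\rm Sp}(4,\Z)$, that is, in signature $(2,3)$. In signature $(2,18)$ we rely on an identity from \cite{cd} and on Vinberg's chamber \cite{vinberg} for the even unimodular lattice of signature $(1,17)$. That chamber is also the standard tool for heterotic strings on a circle; see, for instance, \cite{font}.

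The terminology comes from the F-theory/heterotic duality \cite{cm}, in which $P^+\backslash\Omega^+$ parametrizes classical heterotic vacua on a two-torus of modulus $\tau$ and area $\tu_2$. The inequality in part 1 says that both the area of this torus and the length of its shortest closed geodesic exceed one. Part 2 says that, once the Wilson lines and the B-field are taken into account, the one-to-one correspondence with classical vacua extends to almost every elliptic K3 surface with section.

Sections \ref{prelim} and \ref{rev} fix the notation and recall the facts we use. The domains are defined, and the results stated in full, in section \ref{cond}. The statements valid for all lattices are proved in section \ref{proofA}, and those special to elliptic K3 surfaces in section \ref{proofB}. Section \ref{ade} gives an application to singular fibers.

\section{Preliminaries}\label{prelim}

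Let $L$ be an even lattice of signature $(2,n)$, $n\geq3$. By an {\bf isotropic plane} we mean a primitive isotropic sublattice of rank two, and we assume that $L$ contains one. A {\bf root} is a lattice vector $r$ with $\ip rr=-2$. It defines the reflection $s_r(v)=v+\ip vr r$. On a negative definite lattice we write $c\cdot c'=-\ip c{c'}$ and $|c|^2=c\cdot c$. All pairings are extended $\C$-bilinearly.

Let $\Omega^+$ be one of the two components of
$$\{\,[\omega]\in\mathbb P(L\otimes\C)\ \mid\ \ip\omega\omega=0,\ \ip\omega{\bar\omega}>0\,\}.$$
Let ${\rm O}^+(L)$ be the group of isometries of $L$ preserving $\Omega^+$, and let $\Gamma^+$ be a subgroup of finite index. For lattice polarized K3 surfaces, $L$ is the orthogonal complement of the polarizing lattice and $\Gamma^+$ is the subgroup acting trivially on $L^*/L$ \cite{dolgachev}. Each $[\omega]\in\Omega^+$ defines a Euclidean norm on $L\otimes\R$, the {\bf Hodge norm}:
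\begin{equation}\label{hodge}
\|v\|^2\ =\ \frac{4\,|\ip\omega v|^2}{\ip\omega{\bar\omega}}-\ip vv .
\end{equation}
It is obtained by changing the sign of the form on the orthogonal complement of the positive plane spanned by ${\rm Re}\,\omega$ and $\im\omega$. The {\bf area} of an isotropic plane is its covolume for this norm.

The {\bf elliptic case} is the case
$$L=H\oplus H\oplus E_8\oplus E_8,\qquad \Gamma^+={\rm O}^+(L),$$
where $H$ is the hyperbolic plane and $E_8$ is negative definite. Here every isotropic plane $V$ lies in a sublattice isometric to $H\oplus H$. There are two $\Gamma^+$-orbits of isotropic planes, distinguished by the {\bf type} $V^\perp/V$, which is $E_8\oplus E_8$ or $D_{16}^+$ \cite[section 3]{cd}. For any primitive isotropic $y\in L$, the lattice $y^\perp/\Z y$ is isometric to
$$M=H\oplus E_8\oplus E_8 .$$

We shall need the reflection group of $M$. Write its elements as $(a,b,c)$, with $c\in E_8\oplus E_8$ and square $2ab-|c|^2$. The positive cone consists of the real vectors of positive square with $a>0$. Realize $E_8$ as the set of points of $\Z^8\cup(\Z+\frac12)^8$ with even coordinate sum. The standard alcove $\Delta\subset\R^8$ of its affine Weyl group is then given by
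\begin{equation}\label{alcove}
\xi_2\geq\dots\geq\xi_7\geq|\xi_8|,\qquad \xi_2+\dots+\xi_7\leq\xi_1+\xi_8,\qquad \xi_1+\xi_2\leq1 .
\end{equation}
Let $d_0\in\Delta\times\Delta$ be the point with both components equal to $(1,0,\dots,0)$.

\begin{theorem}[Vinberg \cite{vinberg}; see also {\cite[chapter 27]{cs}}]\label{vin}
The closed cone $C$ spanned by the vectors $(1,b,p)$, with $b\geq1$ and $p\in\Delta\times\Delta$, is a fundamental chamber for the group $W$ generated by the reflections in the roots of $M$. Its only isotropic rays are spanned by the primitive vectors
$$e=(0,1,0),\qquad f=(2,2,2d_0).$$
One has $e^\perp/\Z e\simeq E_8\oplus E_8$ and $f^\perp/\Z f\simeq D_{16}^+$. Every primitive isotropic vector in the closure of the positive cone is $W$-equivalent to $e$ or to $f$.
\end{theorem}

\noindent The nineteen simple roots of $C$ are $(1,-1,0)$ and, for each factor $E_8$, the vectors $(0,0,-\alpha)$ and $(0,1,\theta)$, where $\alpha$ is a simple root and $\theta$ is the highest root of that factor. One reads off that
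\begin{equation}\label{zeroone}
\ip ef=2,\qquad \ip er,\ \ip fr\in\{0,1\}\quad\text{for every simple root } r .
\end{equation}
We also use the standard fact that, for $x\in C$ and $w\in W$, the vector $wx-x$ is a non-negative combination of simple roots. In particular,
\begin{equation}\label{dominant}
\ip Y{wx}\ \geq\ \ip Yx\qquad\text{for } x,Y\in C,\ w\in W .
\end{equation}

\section{Review of the Type II Boundary}\label{rev}

We return to a general $L$, fix an isotropic plane $V$, and let $P^+$ be its stabilizer in $\Gamma^+$. By (\ref{hodge}), the map $\ip\omega\cdot\colon V\otimes\R\to\C$ is an isomorphism. A basis $y_1,y_2$ of $V$ is {\bf oriented} if
$$\tau=\tau_1+i\tau_2=\frac{\ip\omega{y_1}}{\ip\omega{y_2}}$$
lies in the upper half-plane $\mathbb H$ for one, and hence every, $[\omega]\in\Omega^+$. Once such a basis is chosen, we always normalize $\omega$ by $\ip\omega{y_2}=1$.

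Choose $x_1,x_2\in L\otimes\mathbb Q$ with $\ip{x_i}{x_j}=0$ and $\ip{x_i}{y_j}=\delta_{ij}$. Let $\Lambda\subset L$ be the negative definite sublattice orthogonal to the $x_i$ and $y_i$. We write
$$v=(a_1,a_2)(b_1,b_2)(c)\quad\text{for}\quad v=a_1x_1+a_2x_2+b_1y_1+b_2y_2+c,\quad c\in\Lambda\otimes\C,$$
so that $\ip vv=2a_1b_1+2a_2b_2-c\cdot c$. For $v\in L$ the numbers $a_i=\ip v{y_i}$ are integers. If $V$ lies in a sublattice $H\oplus H$, we take $x_1,x_2$ in that sublattice, and $L$ is then given by $a_i,b_i\in\Z$ and $c\in\Lambda$.

The {\bf Narain coordinates} \cite[section 5.1]{cd} identify $\Omega^+$ with the set of triples $(\tau,\tu,z)\in\mathbb H\times\mathbb H\times(\Lambda\otimes\C)$. If $\tu=\tu_1+i\tu_2$ and $z=\tau p+q$ with $p,q\in\Lambda\otimes\R$, the identification reads
\begin{equation}\label{narain}
\omega=(\tau,1)\Bigl(\tu+\tfrac12\,z\cdot p,\ -\tau\tu+\tfrac12\,z\cdot q\Bigr)(z),\qquad \ip\omega{\bar\omega}=4\tau_2\tu_2 .
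\end{equation}
These are the quantities $\tau$ and $\tu_2$ of the introduction.\footnote{The formula first defining $\tu_2$ in section 4 of \cite{cd} omits the factor $4$. The proofs there use the imaginary part of the Narain coordinate, as we do.} From (\ref{hodge}) and (\ref{narain}) one obtains
\begin{equation}\label{lengths}
\|v\|^2=\frac{|\ip\omega v|^2}{\tau_2\tu_2}\quad\text{for isotropic } v,\qquad\qquad \area(V)=\frac1{\tu_2}.
\end{equation}
Thus $\tu_2$ and $\rho(\tau)$ depend only on $[\omega]$ and $V$. An oriented basis is {\bf reduced} at $[\omega]$ if $|\tau_1|\leq\frac12$ and $|\tau|\geq1$. There are finitely many reduced bases, and for each of them $\tau_2=\rho(\tau)\geq\sqrt3/2$. Their second members $y_2$ are exactly the shortest non-zero vectors of $V$.

Let $N(v)=\ip v{y_2}y_1-\ip v{y_1}y_2$. The transformation $\exp(sN)$ adds $s$ to $\tu$ and fixes $\tau$ and $z$. The half-planes on which $(\tau,z)$ is constant are the {\bf nilpotent orbits}. Their quotients by $\Gamma^+\cap\exp(\R N)$ are punctured discs, and the Type II boundary divisor of $P^+\backslash\Omega^+$ is obtained by filling in the punctures.

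\begin{dfn}
An open set $\mathcal O\subset\Omega^+$ is a {\bf large complex structure domain} for $V$ if:
\begin{itemize}
\item[(a)] $\mathcal O$ is stable under $P^+$;
\item[(b)] on each nilpotent orbit, $\mathcal O$ contains all points with $\tu_2$ sufficiently large;
\item[(c)] every $\gamma\in\Gamma^+$ with $\gamma\mathcal O\cap\mathcal O\neq\emptyset$ belongs to $P^+$.
\end{itemize}
\end{dfn}

\noindent These are the three properties established for the region (\ref{cdcond}) in \cite[Theorem 4.3]{cd}.

\section{Optimal Large Complex Structure Conditions}\label{cond}

Our first domain is
$$\cV(V)\ =\ \{\,[\omega]\in\Omega^+\ \mid\ \tu_2>\max(\rho(\tau),1)\,\}.$$
To define the others, let $\cI$ be a non-empty $\Gamma^+$-stable set of isotropic planes. Call a non-zero vector {\bf admissible} if it lies in a member of $\cI$.

\begin{dfn}
A pair $(y,V')$ with $y\in V'\in\cI$ is a {\bf minimal flag} at $[\omega]$ if $y$ is a shortest admissible vector and $V'$ has the least area among the members of $\cI$ containing $y$. For $V\in\cI$, we let $\cW_\cI(V)$ be the set of period lines at which every minimal flag has second member $V$. We denote this set by $\cW(V)$ when $\cI$ is the $\Gamma^+$-orbit of $V$, and by $\cF(V)$ when $\cI$ consists of all isotropic planes.
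\end{dfn}

\begin{theorem}\label{main}
Let $L$, $\Gamma^+$ and $V$ be as in section \ref{rev}.
\begin{enumerate}
\item One has $\cV(V)\subset\cF(V)\subset\cW(V)$. All three sets are large complex structure domains, and each is stable under increasing $\tu_2$ with $\tau,\tu_1,z$ fixed.
\item No open set with property {\rm (c)} properly contains $\cW(V)$. The complement of $\Gamma^+\cW(V)$ in $\Omega^+$ has measure zero.
\item As $V'$ runs over all isotropic planes, the sets $\cF(V')$ are pairwise disjoint and their closures cover $\Omega^+$.
\item Assume that $L=H\oplus H\oplus\Lambda$ with $V\subset H\oplus H$, and that $\Gamma^+$ contains all elements of ${\rm O}^+(L)$ acting trivially on $\Lambda$. Then a subset of $\Omega^+$ defined by a condition on $(\tau,\tu_2)$ has property {\rm (c)} if and only if it is contained in $\cV(V)$.
\end{enumerate}
\end{theorem}

\noindent The hypothesis of part 4 holds at both cusps in the elliptic case. In that case we can also describe $\cW(V)$ and $\cF(V)$ explicitly. For a non-zero pair of integers $a=(a_1,a_2)$ and a vector $v=(a_1,a_2)(b_1,b_2)(c)$, put
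\begin{equation}\label{beta}
\lambda_a=a_1-a_2\tau,\qquad p_a=a_1p+a_2q,\qquad
\beta_v=\frac{b_1\tau+b_2+z\cdot(\frac12p_a-c)}{\lambda_a}.
\end{equation}
Let $\Lambda^{\rm hole}$ be the set of points of $\Lambda\otimes\R$ at distance at least $\sqrt2$ from $\Lambda$. For both types of $V$, these are the deep holes of $\Lambda$.

\begin{theorem}\label{test}
In the elliptic case, $[\omega]$ belongs to $\cW(V)$ if and only if the following hold in every basis of $V$ that is reduced at $[\omega]$.
\begin{itemize}
\item[(i)] $\displaystyle \tu_2>\tau_2\Bigl(1-\tfrac12\dist(p,\Lambda)^2\Bigr)$ and $\displaystyle \tu_2>\frac1{6\tau_2}$.
\item[(ii)] Let $a\in\Z^2\setminus\{0\}$ and $c\in\Lambda$ satisfy
\begin{equation}\label{range}
0\leq a_2\leq5,\qquad |\lambda_a|\leq 1/\tu_2,\qquad |c-p_a|^2<3,
\end{equation}
and assume that $g=\gcd(a_1,a_2)$ divides $\frac12|c|^2$. Choose integers $b_1,b_2$ with $a_1b_1+a_2b_2=\frac12|c|^2$, and let $v=(a_1,a_2)(b_1,b_2)(c)$. Then
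$$\dist\bigl(\tu+\beta_v,\ g^{-1}\Z\bigr)\ >\ 1/|\lambda_a| .$$
\end{itemize}
It belongs to $\cF(V)$ if and only if every reduced basis satisfies {\rm (i)}, {\rm (ii)} and
\begin{itemize}
\item[(iii)] $\displaystyle \tu_2>\frac{\tau_2}2\Bigl(1-\dist(p,\Lambda^{\rm hole})^2\Bigr)$.
\end{itemize}
\end{theorem}

\noindent The range (\ref{range}) is finite, and it is empty when $\tu_2>1$. The constants in it come from the following sharp estimate.

\begin{theorem}\label{cover}
In the elliptic case, for every $[\omega]\in\Omega^+$ there is an isotropic plane with $\tu_2\geq\frac29\,\rho(\tau)$. The statement is false for any constant larger than $\frac29$.
\end{theorem}

\noindent Finally, let $\Pi$ be the interior of a Dirichlet polytope for the crystallographic group $(\Lambda\oplus\Lambda)\rtimes{\rm O}(\Lambda)$ acting on the pairs $(p,q)$, and put
$$\Sigma(V)=\bigl\{\,|\tau_1|<\tfrac12,\ \ |\tau|>1,\ \ |\tu_1|<\tfrac12,\ \ (p,q)\in\Pi\,\bigr\}.$$

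\begin{cor}\label{fund}
In the elliptic case, let $V_1,V_2$ be isotropic planes of the two types. The union of the two sets $\Sigma(V_j)\cap\cF(V_j)$ is a fundamental domain for $\Gamma^+/\{\pm1\}$: its translates are disjoint and their closures cover $\Omega^+$. Each of the two sets is cut out of $\Sigma(V_j)$ by {\rm (i)}, {\rm (iii)} and a fixed finite collection of inequalities $|\tu+\beta_v|>1/|\lambda_a|$.
\end{cor}

\section{Proof of Theorem \ref{main}}\label{proofA}

\subsection{Periods of Lattice Vectors}

The following identity is contained in the proof of \cite[Lemma 5.9]{cd}. We give a short derivation, which does not use unimodularity.

\begin{lem}\label{ident}
Let $v=(a_1,a_2)(b_1,b_2)(c)\in L$ with $a\neq0$. In the notation of (\ref{beta}),
$$\ip\omega v=\lambda_a(\tu+\beta_v),\qquad \im\beta_v=\frac{\tau_2\bigl(\ip vv+|c-p_a|^2\bigr)}{2|\lambda_a|^2}.$$
\end{lem}

\begin{proof}
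Put $B_1=b_1+p\cdot(\frac12p_a-c)$ and $B_2=b_2+q\cdot(\frac12p_a-c)$. These numbers are real, and $\lambda_a\beta_v=B_1\tau+B_2$. Pairing (\ref{narain}) with $v$ gives $\ip\omega v=\lambda_a\tu+B_1\tau+B_2$. Moreover,
$$\im\bigl((B_1\tau+B_2)\bar\lambda_a\bigr)=\tau_2(a_1B_1+a_2B_2),$$
and $2(a_1B_1+a_2B_2)=2a_1b_1+2a_2b_2+|p_a|^2-2p_a\cdot c=\ip vv+|c-p_a|^2$.
\end{proof}

Let $v\in L\setminus V$ be isotropic. Then $a\neq0$, since otherwise $c=0$ and $v$ would lie in the primitive sublattice $V$. The lemma gives $\im\beta_v\geq0$. Therefore $|\ip\omega v|$ is a strictly increasing function of $\tu_2$, and
\begin{equation}\label{vec}
\frac{\|v\|}{\|y_2\|}\ =\ |\ip\omega v|\ \geq\ |\lambda_a|\,\tu_2+\frac{\tau_2\,|c-p_a|^2}{2|\lambda_a|}.
\end{equation}
Next, let $V'\neq V$ be an isotropic plane containing $y_2$. It has a basis $v,y_2$ in which $v$ has $a_2=0$ and $a_1\geq1$. By (\ref{lengths}) and the lemma,
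\begin{equation}\label{plane}
\frac{\area(V')}{\area(V)}\ =\ \frac{\im\ip\omega v}{\tau_2}\ =\ a_1\Bigl(\frac{\tu_2}{\tau_2}+\frac12\Bigl|p-\frac c{a_1}\Bigr|^2\Bigr).
\end{equation}
This ratio, too, is strictly increasing in $\tu_2$.

\subsection{Minimal Flags}

We fix $\cI$ and a plane $V\in\cI$.

\begin{lem}\label{semi}
The set of minimal flags at $[\omega]$ is finite and non-empty. It contains the set of minimal flags at every point sufficiently close to $[\omega]$.
\end{lem}

\begin{proof}
The area of a plane is the norm of the corresponding vector of the lattice $\wedge^2L$. Hence only finitely many vectors have length below a given bound, and only finitely many planes have area below a given bound. This proves the first assertion, and shows that each minimum involved is separated from the next value. At a nearby point, all lengths and areas change by factors uniformly close to $1$. The shortest admissible vectors there are therefore among those at $[\omega]$. For each of these finitely many vectors, the same holds for the planes of least area through it.
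\end{proof}

\begin{lem}\label{crit}
A period line lies in $\cW_\cI(V)$ if and only if, in every reduced basis of $V$:
\begin{itemize}
\item[(I)] $\area(V')>\area(V)$ for every $V'\in\cI\setminus\{V\}$ containing $y_2$;
\item[(II)] $|\ip\omega v|>1$ for every admissible $v\notin V$.
\end{itemize}
\end{lem}

\begin{proof}
Condition (II) says that all shortest admissible vectors lie in $V$. They are then exactly the vectors $y_2$ of the reduced bases. Condition (I) says that $V$ is the only plane of least area through each of them.
\end{proof}

\begin{lem}\label{closure}
If $(y,V)$ is a minimal flag at $[\omega]$, then $[\omega]$ lies in the closure of $\cW_\cI(V)$.
\end{lem}

\begin{proof}
Take a reduced basis with $y_2=y$. In this basis (I) and (II) hold with weak inequalities. Increase $\tu_2$ by an arbitrarily small amount. By the monotonicity noted above, the inequalities become strict. At the new point, all shortest admissible vectors lie in $V$, and $V$ is the only plane of least area through $y$. Now increase $\tau_2$ slightly. Then $|\tau|>1$, so $\pm y$ are the only shortest vectors of $V$. If this second change is small enough, Lemma \ref{semi} shows that $(\pm y,V)$ are the only minimal flags.
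\end{proof}

\begin{lem}\label{ties}
Outside a subset of $\Omega^+$ of measure zero, primitive admissible vectors $y\neq\pm y'$ have different lengths, and distinct isotropic planes with a common non-zero vector have different areas.
\end{lem}

\begin{proof}
There are countably many equalities to avoid, and each is a real-analytic equation on the connected manifold $\Omega^+$. It suffices to see that none holds identically. For areas this follows from (\ref{plane}). For lengths, use the coordinates of a plane containing $y$, with $y_2=y$. If $y'$ is not in this plane, then $\|y'\|/\|y\|\to\infty$ as $\tu_2\to\infty$, by (\ref{vec}). Otherwise $y'=b_1y_1+b_2y_2$ with $b_1\neq0$, and the ratio is the unbounded function $|b_1\tau+b_2|$.
\end{proof}

\subsection{Proof of Parts 1, 2 and 3}

By Lemma \ref{semi}, the sets $\cW_\cI(V')$, $V'\in\cI$, are open and pairwise disjoint. By construction, $\gamma\cW_\cI(V)=\cW_\cI(\gamma V)$ for $\gamma\in\Gamma^+$. Hence $\cW_\cI(V)$ has properties (a) and (c). The translation of $\tu$ by $\exp(sN)$ does not depend on the oriented basis, so Lemma \ref{crit} and monotonicity show that $\cW_\cI(V)$ is stable under increasing $\tu_2$. Lemma \ref{crit} also gives $\cF(V)\subset\cW(V)$.

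Let $[\omega]\in\cV(V)$ and take a reduced basis. Since $\tu_2>\rho(\tau)=\tau_2$, formula (\ref{plane}) gives (I). Since $\tu_2>1$ and $|\lambda_a|\geq1$ for all $a\neq0$, inequality (\ref{vec}) gives (II). Thus $\cV(V)\subset\cF(V)$. The set $\cV(V)$ is open and has properties (a) and (b). It inherits (c) from $\cF(V)$, while $\cF(V)$ and $\cW(V)$ inherit (b) from it. This proves part 1.

For part 2, take $\cI=\Gamma^+V$. Let $\mathcal O\supset\cW(V)$ be open and contain a point outside $\cW(V)$. At this point there is a minimal flag $(y,\gamma V)$ with $\gamma\in\Gamma^+\setminus P^+$. By Lemma \ref{closure}, $\mathcal O$ meets $\gamma\cW(V)\subset\gamma\mathcal O$, so (c) fails for $\mathcal O$. By Lemma \ref{ties}, at almost every point the minimal flag is unique up to the sign of its vector. Every such point lies in $\Gamma^+\cW(V)$.

For part 3, take $\cI$ to be the set of all isotropic planes. Disjointness was shown above, and the closures cover $\Omega^+$ by Lemmas \ref{semi} and \ref{closure}.

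\subsection{Proof of Part 4}

Subsets of $\cV(V)$ have property (c) by part 1. Conversely, let $\mathcal O$ contain all period lines with given values of $\tau$ and $\tu_2$, where $\tu_2\leq\max(\rho(\tau),1)$. We show that (c) fails.

Assume first that $\tu_2\leq1$. Let $\sigma$ be the isometry which is trivial on $\Lambda$ and acts by
$$x_1\mapsto y_2,\qquad x_2\mapsto-y_1,\qquad y_1\mapsto x_2,\qquad y_2\mapsto-x_1 .$$
By (\ref{narain}), it sends $(\tau,\tu,0)$ to $(\tau,-1/\tu,0)$. Hence $\sigma\in\Gamma^+\setminus P^+$. Choose $\tu_1$ so that $|\tu|=1$. Then $\tu$ and $-1/\tu$ have the same imaginary part, and both points lie in $\mathcal O$.

Assume now that $\tu_2\leq\rho(\tau)$. Choose coprime $a_1,a_2$ with $\tau_2/|\lambda_a|^2=\rho(\tau)$, and integers $b_1,b_2$ with $a_1b_1+a_2b_2=-1$. Then $r=(a_1,a_2)(b_1,b_2)(0)$ is a root which is not orthogonal to $V$, so $s_r\in\Gamma^+\setminus P^+$. Since $\Lambda\neq0$, we may choose $z$ with $|p_a|^2=2-2\tu_2/\rho(\tau)$. Lemma \ref{ident} gives $\im\beta_r=-\tu_2$. The point $(\tau,-\beta_r,z)$ therefore lies in $\mathcal O$. It is orthogonal to $r$, hence fixed by $s_r$. \qed

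\section{Proof of Theorems \ref{test} and \ref{cover}}\label{proofB}

From now on we are in the elliptic case. Let $y\in L$ be primitive and isotropic. The isotropic planes $V'$ through $y$ correspond to the primitive isotropic vectors $e'$ in the closure of the positive cone of $y^\perp/\Z y\simeq M$, and the type of $V'$ is $e'^\perp/\Z e'$. Both types occur. Consequently every non-zero isotropic vector is admissible, for any choice of $\cI$.

Take a plane $V$ with oriented basis $y_1,\,y_2=y$. The elements of $y^\perp/\Z y$ are the triples $(a_1,b_1,c)$ with $c\in\Lambda$, and $V$ corresponds to $e_V=(0,1,0)$. By (\ref{narain}), the class of $\im\omega/\tau_2$ is
\begin{equation}\label{Y}
Y=\bigl(1,\ t+\tfrac12|p|^2,\ p\bigr),\qquad\text{where}\quad t=\frac{\tu_2}{\tau_2}=\frac{\ip YY}{2\ip Y{e_V}^2}.
\end{equation}
The ray of $Y$ depends only on $[\omega]$ and $y$. Formula (\ref{plane}) becomes $\area(V')/\area(V)=\ip Y{e'}$.

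\subsection{A Sharp Inequality in Signature $(1,17)$}

\begin{lem}\label{e8}
For $\xi\in\Delta$, put $\delta=1-\xi_1\geq0$ and $\varepsilon=|\xi|^2-\xi_1$. If $\varepsilon>0$, then
$$\tfrac18<\delta<\tfrac14,\qquad \varepsilon\leq\delta(1-4\delta),\qquad \varepsilon\leq\tfrac1{18}.$$
\end{lem}

\begin{proof}
We have $\varepsilon=\sum_{i\geq2}\xi_i^2-\delta(1-\delta)$, and (\ref{alcove}) gives $|\xi_i|\leq\delta$ for $i\geq2$. Hence $\varepsilon\leq\delta(8\delta-1)$, and so $\delta>\frac18$.

If $\xi_8\leq0$, then (\ref{alcove}) gives $\sum_{i\geq2}|\xi_i|\leq1-\delta$, which forces $\varepsilon\leq0$. Thus $s=\xi_8$ satisfies $0<s\leq\delta$. For $2\leq i\leq7$ we have $s\leq\xi_i\leq\delta$, and therefore $\xi_i^2\leq(\delta+s)\xi_i-\delta s$. Summing and using (\ref{alcove}) again,
$$\varepsilon\ \leq\ (\delta+s)(1-\delta+s)-6\delta s+s^2-\delta(1-\delta)\ =\ s(1-6\delta+2s)\ \leq\ s(1-4\delta).$$
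It follows that $\delta<\frac14$ and $\varepsilon\leq\delta(1-4\delta)$. Finally, $\delta(8\delta-1)\leq\frac1{18}$ for $\delta\leq\frac16$, and $\delta(1-4\delta)\leq\frac1{18}$ for $\delta\geq\frac16$.
\end{proof}

\begin{prop}\label{hermite}
For $Y$ in the positive cone of $M\otimes\R$, let $\mu(Y)$ be the minimum of $|\ip Y{e'}|$ over the non-zero isotropic vectors $e'\in M$. Then
$$\ip YY\ \geq\ \tfrac49\,\mu(Y)^2 .$$
Equality holds, with $\mu(Y)=1$, for $Y=(1,1,p_0)$, where
$$p_0=\bigl(\tfrac16(5,1,1,1,1,1,1,1),\ \tfrac13(2,1,1,0,0,0,0,0)\bigr).$$
\end{prop}

\begin{proof}
By Theorem \ref{vin}, after applying $W$ and rescaling we may assume that $Y=(1,1+h,p)$, with $h\geq0$ and $p=(p',p'')\in\Delta\times\Delta$. Let $\delta',\varepsilon'$ and $\delta'',\varepsilon''$ be attached to $p'$ and $p''$ as in Lemma \ref{e8}, and put $D=\delta'+\delta''$. Then $p\cdot d_0=2-D$ and $|p|^2=2-D+\varepsilon'+\varepsilon''$. Hence
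$$\ip Ye=1,\qquad \ip Yf=2(h+D),\qquad t:=\tfrac12\ip YY=h+\tfrac12(D-\varepsilon'-\varepsilon'').$$
By (\ref{dominant}), $\mu(Y)=2m$ with $m=\min(\frac12,h+D)$. We must show that $t\geq\frac89m^2$.

If neither $\varepsilon'$ nor $\varepsilon''$ is positive, then $t\geq\frac12m\geq m^2$.

If exactly one of them is positive, Lemma \ref{e8} gives $\frac18<m\leq\frac12$ and $t\geq\frac12m-\frac1{36}$. Therefore
$$t-\tfrac89m^2\ \geq\ \tfrac1{36}(1-2m)(16m-1)\ \geq\ 0 .$$

If both are positive, then $D<\frac12$, so $D\leq m$. Also $\varepsilon'+\varepsilon''\leq D-4(\delta'^2+\delta''^2)\leq D-2D^2$. Since $h\geq m-D\geq0$ and $m+D\leq1$, we get
$$t\ \geq\ h+D^2\ \geq\ (m-D)(m+D)+D^2\ =\ m^2 .$$

The point $p_0$ lies in $\Delta\times\Delta$ and has $\delta'=\frac16$, $\varepsilon'=\frac1{18}$, $\delta''=\frac13$, $\varepsilon''=0$. With $h=0$, this gives $m=\frac12$ and $t=\frac29$.
\end{proof}

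\begin{proof}[Proof of Theorem \ref{cover}]
Let $y$ be a shortest non-zero isotropic vector at $[\omega]$, and let $V$ be a plane of least area through $y$. Choose a reduced basis with $y_2=y$. Then $\mu(Y)=\ip Y{e_V}$ in (\ref{Y}), and Proposition \ref{hermite} gives $\tu_2\geq\frac29\tau_2=\frac29\rho(\tau)$. For later use we record the consequence
\begin{equation}\label{six}
\|y\|^{-2}\ =\ \tau_2\tu_2\ \geq\ \tfrac29\tau_2^2\ \geq\ \tfrac16 .
\end{equation}

To see that the constant is sharp, take $V$ of type $E_8\oplus E_8$ and consider the point
$$\tau=\tfrac92\,i,\qquad \tu=i,\qquad p=p_0,\qquad q=0 .$$
Here $Y=(1,1,p_0)$ and $\|y_2\|^2=\frac29$. Let $V'$ be any isotropic plane, with invariants $\tau'$ and $\tu_2'$. If $y_2\in V'$, use an oriented basis of $V'$ with second member $y_2$. Since $\mu(Y)=1$, we have $\tau_2'\geq\frac92$ and $\tu_2'\leq1$, so $\tu_2'\leq\frac29\rho(\tau')$. If $y_2\notin V'$, apply (\ref{vec}) to $v=y_2$ in a reduced basis $y_1',y_2'$ of $V'$. This gives
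$$\tfrac29=\|y_2\|^2\ \geq\ (\tu_2')^2\,\|y_2'\|^2=\tu_2'/\rho(\tau').$$
Thus $\tu_2'\leq\frac29\rho(\tau')$ for every $V'$.
\end{proof}

\subsection{The Planes through a Fixed Vector}

\begin{lem}\label{planes}
Let $V$ be of either type, with an oriented basis. Condition {\rm (I)} for $\cI=\Gamma^+V$ is equivalent to
\begin{equation}\label{first}
t+\tfrac12\dist(p,\Lambda)^2>1 .
\end{equation}
Condition {\rm (I)} for the set of all isotropic planes is equivalent to (\ref{first}) together with
\begin{equation}\label{second}
2t+\dist(p,\Lambda^{\rm hole})^2>1 .
\end{equation}
\end{lem}

\begin{proof}
We work in $y_2^\perp/\Z y_2$. The roots whose product with $e_V$ is $1$, and the real isotropic vectors whose product with $e_V$ is $2$, are respectively
$$r_c=\bigl(1,\tfrac12|c|^2-1,c\bigr),\ \ c\in\Lambda,\qquad\text{and}\qquad f_d=\bigl(2,|d|^2,2d\bigr),\ \ d\in\Lambda\otimes\R .$$
One computes
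\begin{equation}\label{products}
\ip Y{r_c}=t+\tfrac12|p-c|^2-1,\qquad \ip Y{f_d}=2t+|p-d|^2,\qquad \ip{f_d}{r_c}=|d-c|^2-2 .
\end{equation}

We first claim that a real vector $x$ with $\ip x{e_V}>0$ and $\ip x{r_c}\geq0$ for all $c$ lies in a common chamber with $e_V$. Rescale so that $x=(1,*,*)$, and take any chamber containing $e_V$. The reflections in the roots orthogonal to $e_V$ permute the $r_c$. They act on the last coordinate of $x$ as the affine Weyl group of the root system of $\Lambda$, which is transitive on alcoves. After moving the chamber by this group, we may therefore assume that $x$ pairs non-negatively with its simple roots orthogonal to $e_V$. By (\ref{zeroone}), the remaining simple roots are among the $r_c$. This proves the claim.

Assume (I) for the planes of the same type as $V$. Applied to $s_{r_c}(e_V)=e_V+r_c$, it gives $\ip Y{r_c}>0$ for all $c$, which is (\ref{first}). Conversely, assume (\ref{first}), and let $C'$ be a chamber containing $Y$ and $e_V$. By Theorem \ref{vin}, a vector $e'$ of the same type as $e_V$ is $W$-equivalent to it, so $e'-e_V$ is a non-negative combination of simple roots of $C'$. If $e'\neq e_V$, then $\ip{e'}{e_V}>0$. Some $r_c$ must then occur in the combination with positive coefficient, and so $\ip Y{e'}>\ip Y{e_V}=1$. This proves the first assertion.

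Continue to assume (\ref{first}). If $d\in\Lambda^{\rm hole}$, then by (\ref{products}) and the claim, $f_d$ lies in a common chamber with $e_V$. By Theorem \ref{vin} and (\ref{zeroone}), it is the second primitive isotropic vector of that chamber. In particular $2d\in\Lambda$, and $f_d$ corresponds to a plane of the other type. Hence (I) for all planes implies (\ref{second}).

Conversely, by (\ref{dominant}), the minimum of $\ip Y\cdot$ on the vectors of the other type is attained at the second primitive isotropic vector of $C'$. By (\ref{zeroone}) this vector is some $f_d$. Each $r_c$ has constant sign on $C'$ and is positive on $e_V$, so $\ip{f_d}{r_c}\geq0$. Thus $d\in\Lambda^{\rm hole}$, and (\ref{second}) gives $\ip Y{f_d}>1$.
\end{proof}

\subsection{The Finite Test}

\begin{proof}[Proof of Theorem \ref{test}]
At a point of $\cW(V)$, the vector $y_2$ of a reduced basis is a shortest isotropic vector. By (\ref{six}), $\rho(\tau)\tu_2\geq\frac16$ on $\cW(V)$. The inequality is strict because $\cW(V)$ is open. So the second inequality of (i) is necessary for membership in $\cW(V)$ or $\cF(V)$. The first inequality of (i) is (\ref{first}), and (iii) is (\ref{second}). By Lemmas \ref{crit} and \ref{planes}, it remains to show that (ii) is equivalent to (II) when $\tau_2\tu_2>\frac16$.

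Let $v\in L\setminus V$ be isotropic with $|\ip\omega v|\leq1$. Changing its sign, we may assume $a_2\geq0$. By (\ref{vec}), $|\lambda_a|\leq1/\tu_2$, and hence
$$a_2\ \leq\ \frac{|\lambda_a|}{\tau_2}\ \leq\ \frac1{\tau_2\tu_2}\ <\ 6 .$$
The inequality of arithmetic and geometric means, applied to the right side of (\ref{vec}), gives $2\tau_2\tu_2|c-p_a|^2\leq1$. So $|c-p_a|^2<3$. Thus (II) need only be checked in the range (\ref{range}).

For given $a$ and $c$, the vector $v$ is isotropic exactly when $a_1b_1+a_2b_2=\frac12|c|^2$. This equation has integer solutions if and only if $g$ divides $\frac12|c|^2$. The solutions then differ by the integer multiples of $(-a_2,a_1)/g$, and adding $(-a_2,a_1)/g$ to $(b_1,b_2)$ adds $1/g$ to $\beta_v$. By Lemma \ref{ident}, the inequalities $|\ip\omega v|>1$ for all these solutions amount to the single inequality in (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{fund}]
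The group $P^+$ acts on $V$ through the whole of ${\rm SL}(2,\Z)$. The subgroup fixing $V$ pointwise acts on $(p,q)$ through the whole of $(\Lambda\oplus\Lambda)\rtimes{\rm O}(\Lambda)$, with kernel $\exp(\Z N)$ \cite[section 5.2]{cd}. So $\Sigma(V)$ is a locally finite fundamental domain for $P^+/\{\pm1\}$. The first assertion now follows from parts 1 and 3 of Theorem \ref{main}.

On $\Sigma(V)$ the reduced basis is unique up to sign. If (i) and (iii) hold, then $\tu_2\geq\frac29\tau_2$, by Lemma \ref{planes} and Proposition \ref{hermite}. If moreover (II) fails, then $\tu_2\leq1$ by (\ref{vec}). These two inequalities define a compact subset of the closure of $\Sigma(V)$. Only finitely many $v\in L$ satisfy $\|v\|\leq\|y_2\|$ at some point of a compact set, and only these vectors are needed in (II).
\end{proof}

The bound on $a_2$ in (\ref{range}) is within one of the best possible.

\begin{prop}
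There are a period line and an isotropic plane for which, in every reduced basis, {\rm (i)} and {\rm (iii)} hold, and {\rm (ii)} holds for $a_2\neq4$ but fails for $a_2=4$.
\end{prop}

\begin{proof}
In this proof the root lattices are positive definite. Let $K$ be the orthogonal complement of one component $A_6$ in the Niemeier lattice with root system $A_6^4$ \cite[chapter 16]{cs}. Let $T$ be the orthogonal complement of $A_6$ in $E_8$. It is the even binary lattice of determinant $7$, and it has exactly two vectors $\pm\alpha$ of square $2$. The discriminant forms of $K$ and $T$ are both opposite to that of $A_6$. By \cite{nikulin}, $T$ and $K(-1)$ are therefore mutual orthogonal complements in a copy of $L$.

For each $\kappa\in K^*\setminus K$ there is a non-zero $\nu\in A_6^*$, of square at most $\frac{12}7$, such that $\kappa+\nu$ lies in the Niemeier lattice. All vectors of square $2$ in that lattice lie in $A_6$ or in $K$. Hence $|\kappa|^2\geq4-\frac{12}7>2$. At the period line with positive plane $T\otimes\R$, an isotropic vector with component $\kappa\in K^*$ has squared Hodge norm $2|\kappa|^2$. The shortest isotropic vectors are therefore the vectors $\pm\alpha+r$, where $r$ is a root of $K(-1)$.

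Move the positive plane slightly, to the span of $\alpha$ and a generic unit vector $\zeta\in\alpha^\perp$. Then $\|\pm\alpha+r\|^2=4+2\ip r\zeta^2$, and this is smallest for a single pair $\pm r_0$. Up to sign, the shortest isotropic vectors are now
$$y=\alpha+r_0,\qquad v=\alpha-r_0,\qquad\text{with}\quad \ip yv=4 .$$
Move the period line once more, slightly, to a point as in Lemma \ref{ties}. After exchanging $y$ and $v$ if necessary, $\|v\|<\|y\|$, and all non-zero isotropic vectors other than $\pm v,\pm y$ are longer than $y$. There is a unique plane $V$ of least area through $y$. It does not contain $v$, so its reduced bases have $y_2=\pm y$, and $\tau_2\tu_2=\|y\|^{-2}$ is close to $\frac14$. Together with Lemma \ref{planes}, this gives (i) and (iii). The only vectors violating (II) are $\pm v$, and they have $|a_2|=4$.
\end{proof}

\section{A Consequence for the Singular Fibers}\label{ade}

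Let $R(\omega)$ be the set of roots of $L$ orthogonal to $\omega$. The lattice it spans is the {\bf ADE type} of the elliptic K3 surface with period line $[\omega]$. It is the direct sum of the root lattices of the reducible fibers \cite[section 6]{cd}. Clingher and Doran prove that the ADE type is constant along the nilpotent orbits within the region (\ref{cdcond}). The same is true on the whole maximal domain.

\begin{theorem}
For $[\omega]\in\cW(V)$, one has
$$R(\omega)=\{\,(0,0)(b_1,b_2)(c)\in L\ \mid\ |c|^2=2,\ \ z\cdot c=b_1\tau+b_2\,\}.$$
In particular, the ADE type is constant on the intersection of $\cW(V)$ with any nilpotent orbit.
\end{theorem}

\begin{proof}
If $r\in R(\omega)$, then $s_r$ fixes $[\omega]$, so $s_r\in P^+$ by property (c). Hence $\ip{y_i}r\,r=s_r(y_i)-y_i$ lies in $V$. Since $r$ is not isotropic, it follows that $\ip{y_i}r=0$, that is, $a_1=a_2=0$. For such a vector, $\ip rr=-|c|^2$ and $\ip\omega r=b_1\tau+b_2-z\cdot c$.
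\end{proof}

\noindent The first wall in Theorem \ref{test} has a direct geometric meaning. Let $c\in\Lambda$ be a point nearest to $p$, and let $r$ be the root $(1,0)(\frac12|c|^2-1,0)(c)$. By Lemma \ref{ident}, $\ip\omega r$ vanishes at $\tu=-\beta_r$, whose imaginary part is
$$\tau_2\Bigl(1-\tfrac12\dist(p,\Lambda)^2\Bigr).$$
Whenever this number is positive, the nilpotent orbit therefore contains a point at exactly this height where the ADE type jumps. In the language of the duality, this is a point of enhanced gauge symmetry.

\end{document}
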